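# Triangular and Honeycomb Lattices of Cold Atoms in Lossy Cavities: Exact Phase Diagram at Strong Pump

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ideal Bose condensate in two crossed lossy cavities, driven by a red-detuned standing wave. Earlier simulations with 37 plane waves found two stable structures, a triangular lattice and a balanced honeycomb lattice. Keeping all momentum states, the dispersive shift and the loss, we determine at strong pump all mirror-symmetric steady states with the atoms in their lowest level. Triangular and honeycomb lattices exist on only one side of an explicit boundary, where they are unique and given in closed form. On the other side, which contains the parameters simulated earlier, the cavities lock to their shifted resonance and every such state is linearly unstable. Where the lattices exist we bound the growth of all perturbations. For weak loss the bound is nonlinear, with a rate cubic in the loss. Two further families share this stability: honeycomb lattices with any sublattice imbalance, and exactly periodic blinking lattices.

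## I. Introduction

Atoms held in an optical cavity and illuminated from the side can build the lattice that traps them. Above a threshold they scatter pump light coherently into the cavity, and the interference of the two fields orders the cloud [1–3]. The atoms also shift the cavity resonance by an amount that depends on their position. When photons leak out, this shift makes the light force non-conservative, so steady states no longer follow from minimizing an energy.

Safaei, Miniatura and Grémaud [4] proposed using two crossed cavities to grow triangular and honeycomb lattices, selected by the pump–cavity phase $\phi$. They integrated the mean-field equations with 37 plane waves for one set of cavity parameters. They concluded that only a triangular lattice ($\phi<\pi/2$) and an equally populated honeycomb lattice ($\phi=\pi/2$) survive at long times. After a phase ramp they also saw the density blink between the two sublattices.

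This geometry has since been realized [5,6], and theory has concentrated on its nearly continuous symmetry close to threshold [6–8]. Lang, Piazza and Zwerger [7] also found the deep-lattice ground state at $\phi=\pi/2$, without loss or direct intercavity scattering. For one lossy cavity, the two-state Dicke model has a phase locked to the shifted resonance [9]. Mayr *et al.* [10] mapped the full single-cavity model numerically and found instabilities caused by the shift and by resonances between atomic modes. To our knowledge, no solution of the two-cavity model includes loss, the full shift, all momentum states and arbitrary $\phi$.

In this article we give such a solution at strong pump. It shows that the conclusion of Ref. [4] holds only on one side of a sharp boundary, and that even there the list of stable structures is incomplete.

Section II presents the model. Section III analyses the atoms in a fixed deep lattice, and Sec. IV derives an instability condition. Section V contains the phase diagram (V A), the long-time stability (V B), the imbalanced and blinking lattices (V C), and a comparison with the simulations (V D). We conclude in Sec. VI.

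## II. Physical situation and model

### A. Dimensionless mean-field equations

We use the equations of Ref. [4] for identical cavities, in recoil units. With $X=\sqrt3x/2$ and $Y=(y+\phi)/2$, the pump and cavity modes are

$$f_0=\cos(2Y-\phi),\qquad f_{1,2}=\cos(Y\pm X),$$

and $\nabla^2=\frac34\partial_X^2+\frac14\partial_Y^2$. The wave function has zero quasi-momentum and is normalized on the cell with periods $(\pi,\pm\pi)$. The dynamics is

$$i\dot\psi=H\psi,\qquad H=-\nabla^2-pI,\qquad I=|\mathcal E|^2,\qquad \mathcal E=f_0+\beta_1f_1+\beta_2f_2, \tag{1}$$

$$i\dot\beta_j=(D-i\kappa)\beta_j-u\langle f_j\mathcal E\rangle. \tag{2}$$

In the notation of Ref. [4], $p=|U_p|$, $u=N|U_j|$, $D=-\Delta_j$ and $\beta_j=g_j\alpha_j/\Omega_p$. Cavity $j$ holds $p|\beta_j|^2/|U_j|$ photons, and the largest possible dispersive shift is $2u$.

We assume $0\le\phi\le\pi/2$, $D>u$, $D\ne2u$ and $\kappa>0$. For $D>2u$ we also allow $\kappa=0$. Strong pump means $p\to\infty$ at fixed $u,D,\kappa$. The letters $c$ and $C$ denote positive constants independent of $p$.

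### B. Symmetries

The mirror $X\to-X$ exchanges the cavities. Translation by $(\pi,0)$ flips both $\beta_j$, and translation by $(\pi/2,\pi/2)$ flips $\beta_2$. The inversion

$$P:(X,Y)\to(\pi-X,-Y)$$

maps each product $f_jf_k$ at phase $\phi$ to the same product at phase $\pi-\phi$. At $\phi=\pi/2$ it therefore commutes with $H$, whatever the fields.

### C. Steady states

As in Ref. [4], we first take $\beta_1=\beta_2=\beta=a+ib$. Unequal fields are restored in Sec. V B. With $n=|\beta|^2$ and $f=\cos X\cos Y$,

$$I=f_0^2+4af_0f+4nf^2. \tag{3}$$

We call *ordered state* a stationary solution with $\beta\neq0$ in which $\psi$ is the ground state of $H$. This is also the class of fixed points searched for in Ref. [10]. Ordered states are the nonzero solutions of

$$\beta=T(\beta)\equiv\frac{uw}{M-i\kappa},\qquad w=\langle f_0f\rangle,\qquad M=D-uG,\qquad G=2\langle f^2\rangle. \tag{4}$$

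The map $T$ is continuous and bounded independently of $p$.

The ground energy $e(a,n)$ is concave and even in $a$, with $\partial_ae=-4pw$ and $\partial_ne=-2pG$. Hence $aw\ge0$, and $w=0$ when $a=0$. An ordered state therefore has $a\neq0$, and we choose $a>0$. The real part of Eq. (4) gives, at any pump strength,

$$a(M^2+\kappa^2)=uwM,\qquad\text{so that}\qquad M>0. \tag{5}$$

## III. Schrödinger equation in a deep lattice

### A. Wells of the effective potential

Let $n>0$, $a\ge0$ and $\sigma=2Y\in(-\pi,\pi]$. The maximum of $I$ over $X$ is reached at $|\cos X|=1$, and it increases with $|\cos(\phi-\sigma)|$ and with $\cos(\sigma/2)$. It is raised by replacing $\sigma$ with $\phi$ when $|\sigma|>\phi$, and with $-\sigma$ when $-\phi\le\sigma<0$. The one exception is $\phi=\pi/2$, where $\pm\sigma$ are equivalent.

It thus suffices to maximize, on $0\le\sigma\le\phi$,

$$h(\sigma)=\cos^2(\phi-\sigma)+4a\cos(\phi-\sigma)\cos\tfrac\sigma2+4n\cos^2\tfrac\sigma2 .$$

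With $q(\sigma)=\sin2(\phi-\sigma)/\sin\sigma$,

$$\frac{h'}{\sin\sigma}=q+2a\frac{\sin(\phi-\sigma)}{\sin(\sigma/2)}-a\frac{\cos(\phi-\sigma)}{\cos(\sigma/2)}-2n. \tag{6}$$

On $(0,\phi)$ we have

$$q'/q=2\cot(\pi-2\phi+2\sigma)-\cot\sigma\le2\cot2\sigma-\cot\sigma<0,$$

and the other terms of Eq. (6) are non-increasing. The maximum of $h$ is therefore unique.

For $a>0$ this maximum is nondegenerate, and it is interior unless $\phi=0$. The deepest wells are the sites $A=(0,\sigma/2)$, which form a triangular lattice. At $\phi=\pi/2$ the sites $B=PA$ are equally deep and complete a honeycomb. For $a=0$ the translates of all these sites by $(\pi,0)$ are equally deep as well.

### B. Ground state and its response

A Gaussian trial state gives $e\le-pI_{\max}+C\sqrt p$. For bounded fields the ground state thus obeys

$$\|\nabla\psi\|^2\le C\sqrt p,\qquad \langle I_{\max}-I\rangle\le C/\sqrt p. \tag{7}$$

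Let $|k\rangle$ be real eigenstates with excitation energies $\omega_k$. For a real function $O$, the sum rule $\sum_k\omega_k|O_{k0}|^2=\langle|\nabla O|^2\rangle$ and the Cauchy–Schwarz inequality give

$$\chi[O]\equiv\sum_{k\ge1}\frac{|O_{k0}|^2}{\omega_k}\ge\frac{(\operatorname{Var}O)^2}{\langle|\nabla O|^2\rangle}. \tag{8}$$

We use two standard facts about nondegenerate wells [11,12].

- After rescaling lengths by $p^{1/4}$, the low levels and eigenfunctions of one well converge to those of its harmonic approximation, and the eigenfunctions decay exponentially.
- With several wells, the low levels and spectral subspaces are those of the isolated wells, up to errors exponentially small in $\sqrt p$.

Tunnelling between $A$ and $B$ could still make the response singular near $\phi=\pi/2$. The next lemma shows that it does not. Write $I=\sum_{j,k=0}^2Q_{jk}f_jf_k$ with $Q$ real and symmetric. At $\phi=\pi/2$, let $e_\pm$ and $\psi_\pm$ be the lowest $P$-even and $P$-odd levels and states. Define

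$$J=\tfrac12(e_--e_+),\qquad \delta=\tfrac\pi2-\phi,\qquad \varepsilon=p\,\delta\,|\partial_\phi I(A)|_{\phi=\pi/2}.$$

**Lemma 1.** *Let $Q_*$ come from Eq. (3) with $a>0$. In a $p$-independent neighbourhood of $Q_*$, the function $-e(Q)/p$ converges to $I_{\max}(Q)$ together with its first two derivatives. The convergence is locally uniform in $\phi$, including at $\phi=\pi/2$, where it also holds for $e_\pm$. For small $\delta$, the population difference between $A$ and $B$ is*

$$m=\frac{\varepsilon}{\sqrt{\varepsilon^2+J^2}}+o(1). \tag{9}$$

*Proof.* Let primes denote derivatives along a direction in $Q$ that adds $tO$ to $I$. Then $e'=-p\langle O\rangle$ and $e''=-2p^2\chi[O]$.

*One well.* The gap is of order $\sqrt p$. Replacing $O$ by its linear Taylor polynomial changes $O\psi$ by $O(p^{-1/2})$, while the linear term contributes $O(p^{-1/4})$. The static response of an oscillator to a linear force is classical, so

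$$2p\chi\to\nabla O\cdot(-\operatorname{Hess}I)^{-1}\nabla O=I_{\max}''.$$

This settles the case of $\delta$ bounded below. It also covers $e_\pm$, since each parity sector has effectively one well. In particular $J''=o(p)$.

*Small $\delta\ge p^{-2}$.* The isolated $B$ well at $\phi$ is the $A$ well at $\pi-\phi$. At $Q_*$ we have $\partial_\phi I(A)=-2\sin(\phi-\sigma)\operatorname{Re}\mathcal E<0$. By the Hellmann–Feynman theorem, the $B$ level lies above the $A$ level by at least $cp\delta\ge c/p$. The ground state and its response are then those of $A$, up to exponentially small errors.

*The window $\delta<p^{-2}$.* We perturb around $\delta=0$, where $J>0$ because the ground state is simple and even. The operator $\partial_\delta H$ is odd under $P$. On the span of $\psi_\pm$ it produces a bias $\mp\varepsilon(1+o(1))$ between $A$ and $B$. The remaining corrections are $O(p^{3/2}\delta^2)=o(\varepsilon)$, and the eigenvectors leave this span by $O(\sqrt p\,\delta)$. This gives Eq. (9) and $\omega_1\ge c(J+p\delta)$.

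At $\delta=0$ the operator $O$ is even. It is therefore diagonal in $\psi_\pm$, with entries differing by $2J'/p$. Hence

$$|O_{10}|\le |J'|/p+C\sqrt p\,\delta. \tag{10}$$

Take $L=o(p)$ bounding $|J''|$, with $J/L\to0$. Positivity gives $0\le J+tJ'+Lt^2/2$ at $t=\pm\sqrt{2J/L}$, whence $J'^2\le2JL$ (Glaeser's inequality [13]). It follows that

$$p^2|O_{10}|^2/\omega_1\le C(L+p^2\delta)=o(p).$$

The levels $k\ge2$ give a weighted mean of two single-well responses, which have the same limit. ∎

## IV. Instability condition

Perturb a steady state with $\psi=|0\rangle$ by $\delta\beta=\eta_1+i\eta_2$, with time dependence $e^{s\tau}$. The potential changes by $-4pO_\eta$, where

$$O_\eta=\eta_1f_0f+2(a\eta_1+b\eta_2)f^2. \tag{11}$$

Let $v_k\in\mathbb R^2$ collect the real and imaginary parts of $\langle k|f\mathcal E|0\rangle$. First-order perturbation theory for $\psi$ turns Eq. (2) into $(s+\kappa)\eta_1=(K\eta)_2$ and $(s+\kappa)\eta_2=-(K\eta)_1$, with

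$$K(s)=M-8pu\sum_{k\ge1}\frac{\omega_k\,v_kv_k^T}{\omega_k^2+s^2}. \tag{12}$$

The growing modes are the roots with $\operatorname{Re}s>0$ of

$$(s+\kappa)^2+\det K(s)=0. \tag{13}$$

At $s=0$, the left side equals $M^2+\kappa^2$ times the Jacobian of $\beta-T(\beta)$.

For empty cavities, $M=D-u/2>0$ and $K(0)=\operatorname{diag}(M-8pu\chi[f_0f],\,M)$. Equation (8) gives $\chi[f_0f]\ge c$. The Jacobian is thus negative at large $p$, and Eq. (13) has a positive root. Since $T$ is bounded, $\beta-T(\beta)$ has degree $+1$ on a large disc, while its zero at the origin has index $-1$. Ordered states therefore exist for all large $p$.

The following criterion uses the positive-real functions of network theory [14].

**Lemma 2.** *If $\kappa>0$ and $K(0)$ is negative definite, the ordered state is linearly unstable.*

*Proof.* Set

$$R(s)=\frac{s^2+\kappa^2+\det K(s)}{2\kappa s}.$$

This function is imaginary on the imaginary axis, and Eq. (13) reads $R=-1$. Suppose there is no root with $\operatorname{Re}s>0$. Then $S=(R-1)/(R+1)$ is analytic in the closed right half-plane and has modulus one on the axis.

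In two dimensions the number of levels below $\Omega$ is $O(\Omega)$. There are thus arbitrarily large $\Omega$ at a fixed distance from all $\omega_k$. On the arcs $|s|=\Omega$ the matrix $K$ stays bounded, so $S\to1$. The maximum principle gives $|S|\le1$, that is, $\operatorname{Re}R\ge0$. Every pole of $R$ on the axis is then simple with positive residue. Hence $\operatorname{Im}R(i\omega)\to+\infty$ when $\omega$ approaches a pole from below.

Let $\omega_*$ be the lowest level with $v_k\ne0$. For $0<\omega<\omega_*$ we have $K(i\omega)\le K(0)<0$, and $\operatorname{tr}K\to-\infty$ as $\omega\to\omega_*$. Thus $\det K\to+\infty$ and $\operatorname{Im}R(i\omega)\to-\infty$, a contradiction. ∎

## V. Self-organized triangular and honeycomb lattices

### A. Phase diagram at strong pump

For $D<2u$ define

$$\sigma_0=\arccos\Big(\frac Du-1\Big),\qquad \phi_c=\sigma_0+\arctan\frac{uD\sin\sigma_0}{2\kappa^2}. \tag{14}$$

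**Theorem 1.** *As $p\to\infty$, the ordered states behave as follows.*

***Regime I** ($D>2u$, or $\phi>\phi_c$). There is exactly one ordered state up to the sign of $\beta$. It is triangular for $\phi<\pi/2$ and a balanced honeycomb for $\phi=\pi/2$. Its sites are given by the unique $\sigma\in[0,\phi]$ satisfying*

$$2(DM+\kappa^2)\sin(\phi-\sigma)=uD\sin\sigma\cos(\phi-\sigma),\qquad M=D-u(1+\cos\sigma)>0, \tag{15}$$

*and its field tends to*

$$\beta(\sigma)=\frac{u\cos(\phi-\sigma)\cos(\sigma/2)}{M-i\kappa}. \tag{16}$$

*Uniqueness and the limits (15)–(16) hold uniformly on compact intervals of $\phi$ in this regime.*

***Regime II** ($\sigma_0<\phi<\phi_c$). Here $M\to0$ and $\beta\to i\sqrt n$. The sites with $\sigma=\sigma_0$ hold a fraction $(1+\mu)/2$ of the atoms, and their translates by $(\pi,0)$ hold the rest, where*

$$n=\frac{\sin2(\phi-\sigma_0)}{2\sin\sigma_0},\qquad \mu^2=\frac{\tan(\phi-\sigma_0)}{\tan(\phi_c-\sigma_0)}. \tag{17}$$

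*The structure is a rectangular lattice with two unequally filled sublattices or, at $\phi=\pi/2$, two interpenetrating honeycombs.*

***Regime III** ($\phi<\sigma_0$). Here $M\to0$ and $2pn(1+\cos\phi)\to\lambda$, so the photon number saturates. The atoms lie on the lines $y\in2\pi\mathbb Z$, in the ground state of $-\frac34\partial_X^2-\lambda\cos^2X$. The depth $\lambda$ is the unique solution of*

$$(1+\cos\phi)\langle\cos^2X\rangle_\lambda=D/u. \tag{18}$$

*In regimes II and III, every ordered state is linearly unstable for large $p$.*

*Proof.* The fields are bounded. Take any sequence of ordered states with $p\to\infty$ along which $\beta$ and $\phi$ converge. There are three possible limits.

*Limit with $a>0$.* By Eq. (7) the density concentrates on $A$, and possibly on $B$, which has the same $w$ and $G$. Equation (4) becomes Eq. (16), and Eq. (5) gives $M>0$ in the limit. For $\phi=0$ we have $\sigma=0$, which requires $D>2u$.

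For $\phi>0$, inserting Eq. (16) into Eq. (6) gives

$$(M^2+\kappa^2)\,h'=\sin\sigma\;\Theta(\sigma),\qquad \Theta=(DM+\kappa^2)\,q-uD\cos^2(\phi-\sigma). \tag{19}$$

So $h'=0$ is Eq. (15). Because $M'=u\sin\sigma$, two terms cancel in the derivative and

$$\Theta'=(DM+\kappa^2)\,q'<0\qquad\text{wherever }M\ge0.$$

Also $\Theta(\phi)<0$. If $D>2u$, then $\Theta>0$ near $\sigma=0$, and there is exactly one root. If $D<2u$, then $M>0$ means $\sigma>\sigma_0$. A root exists, and is unique, exactly when $\sigma_0<\phi$ and $\Theta(\sigma_0)>0$. This is the condition $\phi>\phi_c$.

*Limit with $a=0$ and $n>0$.* This needs $\kappa>0$. Then $M/\kappa=a/b\to0$, so $G\to D/u$. All the deepest wells have $2f^2=1+\cos\sigma$, so $D<2u$ and $\sigma=\sigma_0$. Equation (6) gives the value of $n$ in Eq. (17) and requires $\phi>\sigma_0$.

The function $f_0f$ has opposite signs on the two sets of sites, so $w=\mu\cos(\phi-\sigma_0)\cos(\sigma_0/2)$. The relation $\kappa^2n=u^2w^2$ then gives the value of $\mu^2$ in Eq. (17). The bound $\mu\le1$ requires $\phi\le\phi_c$.

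*Limit with $\beta=0$.* Let $\psi_n$ be the ground state for $a=0$ and the same $n$, and put $\rho=\langle f_0^2f^2\rangle$ in this state. Concavity in $n$ gives $\langle f^2\rangle\ge1/4$, and Eq. (7) gives $\langle f_0^2\rangle\to1$. Hence $\rho\ge c$. Odd moments of $f_0f$ vanish in $\psi_n$, so the trial state $(1+tf_0f)\psi_n$ yields

$$e(a,n)-e(0,n)\le\frac{Ct^2-8pat\rho}{1+t^2\rho}.$$

Choose $t=c\min(pa,1)$ and use the concavity bound $4paw\ge e(0,n)-e(a,n)$. We obtain

$$w\ge c\min(pa,1). \tag{20}$$

Equation (5) now gives $M\to0$, so $G\to D/u$. The density concentrates on the lines $y=0,\pi$, where $2f^2=(1\pm\cos\phi)\cos^2X$. Therefore $D/u\le1+\cos\phi$, which means $\phi\le\sigma_0$.

The three ranges of $\phi$ meet only at their end points, so each regime admits only its own kind of limit.

*Profile in regime III.* Since $w\to0$, Eq. (20) gives $pa\to0$. Up to a uniformly small term,

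$$H=(-\partial_y^2-pf_0^2)-\tfrac34\partial_X^2-4pnf^2.$$

Let $e_p$ be the ground energy of the bracket. As trial states, use its ground state cut off around $y=0$, multiplied by a function of $X$.

If $pn\to\infty$, a narrow function of $X$ and the lower bound $e-e_p\ge-2pnG-o(1)$ force $G\to1+\cos\phi>D/u$. This is impossible. Along a subsequence, therefore, $2pn(1+\cos\phi)$ tends to a finite $\lambda$.

The potentials on the two lines tend to $-\lambda\cos^2X$ and $-\lambda\tan^2(\phi/2)\cos^2X$. The trial energy and the lower bound then both tend to the ground energy of $-\frac34\partial_X^2-\lambda\cos^2X$. If $\lambda=0$, then $\|\partial_X\psi\|\to0$ and $G\le1+o(1)$, contradicting $D>u$. Thus $\lambda>0$, the deeper line takes all the atoms, and Eq. (18) follows. Its solution is unique because $\langle\cos^2X\rangle_\lambda$ increases strictly from $1/2$ to $1$.

*Uniqueness in regime I.* By Lemma 1, near the limiting field $T$ converges in $C^1$ to the map that finds the well $\sigma$ and returns Eq. (16). This map factors through one real variable. Implicit differentiation of $h'=0$ shows that the limiting Jacobian of $\beta-T(\beta)$ is

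$$\frac{\sin\sigma\;\Theta'}{(M^2+\kappa^2)\,h''}>0, \tag{21}$$

and it equals $1$ at $\phi=0$. The fixed point is thus unique for large $p$ and continuous in $\phi$. At $\phi=\pi/2$ the ground state is $P$-even, so the honeycomb is balanced.

*Instability in regimes II and III.* We have $\eta^TK(0)\eta=M|\eta|^2-8pu\chi[O_\eta]$ with $M\to0$. By Lemma 2, it suffices to show $p\chi[O_\eta]\ge c|\eta|^2$. Write $O_\eta=\alpha_1f_0f+\alpha_2f^2$. Since $a/b\to0$, Eq. (11) gives $|\alpha|^2\ge cn|\eta|^2$.

In regime III the limiting density is positive along $X$, and $1,\cos X,\cos^2X$ are linearly independent. Thus $\operatorname{Var}O_\eta\ge c|\alpha|^2$. Equation (8) gives $p\chi\ge cpn|\eta|^2\ge c|\eta|^2$.

In regime II, normalize $|\alpha|=1$ and pass to a convergent subsequence. If $\alpha_1\not\to0$, then $\operatorname{Var}O_\eta\ge c$ because $\mu<1$, and Eq. (8) suffices. If $\alpha_1\to0$, then $\langle|\nabla O_\eta|^2\rangle\ge c$, because $|\partial_Yf^2|=\sin\sigma_0$ on the sites. Integration by parts gives

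$$\langle|\nabla O_\eta|^2\rangle\le C(\operatorname{Var}O_\eta)^{1/2}(1+\|\nabla\psi\|).$$

By Eq. (7), $\operatorname{Var}O_\eta\ge c/\sqrt p$, and Eq. (8) gives $p\chi\ge c$. ∎

At $\phi=\pi/2$ the result is particularly simple. The honeycomb exists when

$$\frac{2u}{D}<\frac{D^2+2\kappa^2}{D^2+\kappa^2}, \tag{22}$$

and not when the inequality is reversed. Its sites are given by

$$\cos\sigma=\frac{\Lambda}{1+\sqrt{1-\Lambda^2}},\qquad \Lambda=\frac{uD}{D^2+\kappa^2-uD}.$$

The bond lengths are $2(\pi-\sigma)$ and $2\sqrt{\sigma^2+\pi^2/3}$. The hexagons are therefore regular exactly when $\sigma=\pi/3$, that is, when $9uD=4(D^2+\kappa^2)$.

Regime II is a continuum analogue of the "superradiant B" phase of Ref. [9]. Here that phase is never stable at strong pump.

### B. Long-time stability

We now let the two fields differ and write $\boldsymbol\beta=\mathbf a+i\mathbf b\in\mathbb C^2$. For $j,k=1,2$ define $\mathsf G_{jk}=\langle f_jf_k\rangle$, $w_j=\langle f_0f_j\rangle$ and $\mathsf M=D-u\mathsf G\ge D-2u$. Stars denote values in the ordered state.

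The energy per atom is $E=\langle H\rangle+(pD/u)|\boldsymbol\beta|^2$. For $D>2u$ we introduce

$$\mathcal L=E+\frac{2p\kappa}{u}\left(\kappa\,\mathbf a\cdot\mathsf M_*^{-1}\mathbf a-\mathbf a\cdot\mathbf b\right). \tag{23}$$

This extends the usual energy method [15] to the lossy system.

**Theorem 2.** *Consider regime I at large $p$, with arbitrary perturbations of $\psi,\beta_1,\beta_2$.*

*(a) For any $\kappa>0$, all eigenvalues of the linearized dynamics satisfy $\operatorname{Re}s\le Cp^{-1/4}$.*

*(b) Let $D>2u$ and $\kappa\le k_0D$. The ordered state is a strict local minimum of $\mathcal L$, up to the phase of $\psi$. Solutions of the nonlinear equations that start near it obey*

$$0\le\mathcal L(\tau)-\mathcal L_*\le e^{\gamma\tau}\,[\mathcal L(0)-\mathcal L_*],\qquad \gamma=C\kappa^3/D^2, \tag{24}$$

*as long as the right side is below $cp$. Here $k_0>0$, $c$ and $C$ depend only on $u/D$. For $\kappa=0$ the state is stable for all times, and it and its three translates are the only minimizers of $E$.*

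*Proof of (a).* Perturbations with $\delta\beta_1=-\delta\beta_2=\eta$ also obey Eqs. (12) and (13), with $f$ replaced by $f_-=-\sin X\sin Y$ in $v_k$ and in $M$.

We first check that $\kappa^2+\det K(0)$ has a positive limit in both sectors. For the symmetric sector this is Eq. (21). In the other sector, a static $\eta$ moves the site by

$$\delta X=-\tan\tfrac\sigma2\;\frac{\operatorname{Re}(\bar{\mathcal E}\eta)}{\operatorname{Re}(\bar{\mathcal E}\beta)}.$$

Since $(D-i\kappa)\beta=u\mathcal E\cos(\sigma/2)$, the displaced atoms radiate the field $\beta\tan^2(\sigma/2)\operatorname{Re}(\bar{\mathcal E}\eta)/\operatorname{Re}(\bar{\mathcal E}\beta)$. This map has rank one. The Jacobian is thus $1-\tan^2(\sigma/2)$, which is positive because $\sigma<\pi/2$.

Now let $s$ be a root with $\operatorname{Re}s\ge p^{-1/4}$. We use $|\omega_k/(\omega_k^2+s^2)|\le1/\operatorname{Re}s$. By the proof of Lemma 1, in particular Eq. (10), the tunnelling level contributes $o(1)$ to $K$. All other levels have $\omega_k\ge c\sqrt p$.

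If $|s|\le c\sqrt p/2$, then $K(s)$ is bounded, so $s$ is bounded and $K(s)=K(0)+o(1)$. The roots of $(s+\kappa)^2+\det K(0)$ stay strictly in the left half-plane, so this case is impossible.

Suppose instead that $|s|>c\sqrt p/2$. The linear Taylor term of $f\mathcal E$ at the site involves only $Y$, and that of $f_-\mathcal E$ only $X$. Its contributions to the $v_k$ therefore share one direction. The components along and across this direction satisfy $\sum|v_k^\parallel|^2\le Cp^{-1/2}$ and $\sum|v_k^\perp|^2\le C/p$. Hence

$$cp\le|s+\kappa|^2=|\det K|\le C\sqrt p\,(1+1/\operatorname{Re}s)^2,$$

which gives $\operatorname{Re}s\le Cp^{-1/4}$.

*Proof of (b).* Equation (2) reads

$$\dot{\mathbf a}=\mathsf M\mathbf b-\kappa\mathbf a,\qquad \dot{\mathbf b}=-\mathsf M\mathbf a-\kappa\mathbf b+u\mathbf w.$$

The motion of $\psi$ does not change $E$, and $\nabla_{\mathbf a}E=(2p/u)(\mathsf M\mathbf a-u\mathbf w)$, $\nabla_{\mathbf b}E=(2p/u)\mathsf M\mathbf b$. Thus $\dot E=(2p\kappa/u)(\mathbf a\cdot\dot{\mathbf b}-\mathbf b\cdot\dot{\mathbf a})$. Substituting $\mathbf b=\mathsf M^{-1}(\dot{\mathbf a}+\kappa\mathbf a)$ gives an identity valid at every $p$:

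$$\dot{\mathcal L}=-\frac{4p\kappa}{u}\,\dot{\mathbf a}\cdot\mathsf M^{-1}(\dot{\mathbf a}+\mathbf d),\qquad \mathbf d=\kappa u(\mathsf G-\mathsf G_*)\mathsf M_*^{-1}\mathbf a.$$

Completing the square,

$$\dot{\mathcal L}\le\frac{pu\kappa^3}{(D-2u)^3}\,|\mathbf a|^2\,\|\mathsf G-\mathsf G_*\|^2. \tag{25}$$

Let $F(\boldsymbol\beta)$ be $\mathcal L$ with $\langle H\rangle$ replaced by $e$. The steady-state equations give $\nabla F(\boldsymbol\beta_*)=0$.

To find the Hessian, first take $\kappa=0$. With $\mathbf f=(f_1,f_2)$ and $\hat{\boldsymbol\beta}=uf_0\mathbf f/(D-u|\mathbf f|^2)$, we have at every point

$$\frac Du|\boldsymbol\beta|^2-I=-\Phi+(\boldsymbol\beta-\hat{\boldsymbol\beta})^\dagger\Big(\frac Du-\mathbf f\mathbf f^T\Big)(\boldsymbol\beta-\hat{\boldsymbol\beta}),\qquad \Phi=\frac{Df_0^2}{D-u-u\cos2X\cos\sigma}. \tag{26}$$

The matrix here is positive definite. By the translation symmetries and the comparison of Sec. III A, we may maximize $\Phi$ on $X=0$, $0\le\sigma\le\phi$. There $\partial_\sigma\Phi=\sin\sigma\,\Theta/M^2$. The global maxima of $\Phi$ are thus the sites of Theorem 1 and their translates, and they are nondegenerate.

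Minimizing Eq. (26) over position gives the limit of $F/p$. This limit has exactly four global minima, each with a positive Hessian. By Lemma 1, the same is true of $F$ for large $p$. This identifies the minimizers of $E$ at $\kappa=0$. By continuity, $\operatorname{Hess}F\ge cp$ near $\boldsymbol\beta_*$ also for $\kappa\le k_0D$.

Now write $\mathcal L-\mathcal L_*=(\langle H\rangle-e)+(F-F_*)$. The first term controls the distance from $\psi$ to the ground state, through the gap. It also controls the deviation $\xi$ of $\langle f_jf_k\rangle$ from its ground-state value. Indeed, add $tf_jf_k$ to $I$. The variational principle and Lemma 1 give $\langle H\rangle-e\ge p(t\xi-Ct^2)$ for small $|t|$, hence $\langle H\rangle-e\ge cp\,\xi^2$.

Ground-state averages are Lipschitz in $\boldsymbol\beta$ by Lemma 1. In a fixed neighbourhood of $\boldsymbol\beta_*$ we thus have

$$\mathcal L-\mathcal L_*\ge cp\left(|\boldsymbol\beta-\boldsymbol\beta_*|^2+\|\mathsf G-\mathsf G_*\|^2\right). \tag{27}$$

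Equations (25) and (27) and Grönwall's inequality give Eq. (24). The field cannot leave the neighbourhood while the right side of Eq. (24) is below $cp$. ∎

### C. From one lattice structure to another

**Theorem 3.** *Let $\phi=\pi/2$ belong to regime I.*

*(a) For every $m\in(0,1)$ and all large $p$, there is a $\phi<\pi/2$ whose ordered state is a honeycomb with imbalance $m$. Theorem 2 applies to it.*

*(b) At $\phi=\pi/2$ the weight $\nu$ of the $P$-odd part of $\psi$ is conserved. For large $p$ and every $\nu\in[0,1]$, Eqs. (1) and (2) have an exact solution with constant, equal cavity fields and*

$$\psi=\sqrt{1-\nu}\,\psi_+e^{-ie_+\tau}+\sqrt\nu\,\psi_-e^{-ie_-\tau}. \tag{28}$$

*Its imbalance is $2\sqrt{\nu(1-\nu)}\cos2J\tau+o(1)$. Under the hypotheses of Theorem 2(b), it satisfies Eq. (24) among solutions with the same $\nu$, and it is a strict minimum up to the two phases in Eq. (28).*

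*Proof.* (a) The ordered state is continuous in $\phi$. Its imbalance vanishes at $\delta=0$. By Eq. (9), it tends to $1$ at fixed small $\delta>0$, so it takes every intermediate value. The estimates of Theorem 2 are uniform in $\phi$.

(b) The weight $\nu$ is conserved because $P$ commutes with $H(\tau)$. All products $f_jf_k$ are $P$-even, so the interference term of Eq. (28) drops out of Eq. (2). The field equation is then Eq. (4), with averages derived from $e_\nu=(1-\nu)e_++\nu e_-$. By Lemma 1 and Eq. (21), it has a solution near Eq. (16).

The imbalance follows from $\psi_\pm\simeq(\psi_A\pm\psi_B)/\sqrt2$, where $\psi_{A,B}$ are the single-well ground states. Finally, $\langle H\rangle\ge e_\nu$ at fixed $\nu$, so the proof of Theorem 2(b) applies with $e$ replaced by $e_\nu$. ∎

The triangular and balanced honeycomb lattices are thus joined by a continuous family of steady states. The crossover occupies the window $\delta\sim J/p$, which is exponentially narrow in $\sqrt p$.

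Conservation of $\nu$ holds at any pump strength. It implies that the balanced honeycomb, which has $\nu=0$, attracts no initial state with $\nu>0$. A uniform cloud has $\nu=0$, whereas a triangular lattice has $\nu\simeq1/2$. This accounts for the contrast seen in Ref. [4] between direct growth of the honeycomb and blinking after a phase ramp.

Conserved atomic sectors and undamped oscillations are known in other open systems [16,17], and Ref. [10] found oscillating superpositions with an empty cavity. In Eq. (28) the oscillation takes place inside a superradiant lattice.

### D. Comparison with the simulations

Reference [4] uses $u=2610$, $D=4700$ and $\kappa=480$. Equation (14) gives $\sigma_0\simeq0.64$ and $\phi_c\simeq2.15>\pi/2$. The phase $\phi=0$ thus lies in regime III, while $\pi/4$ and $\pi/2$ lie in regime II. At strong pump none of the three has a stable ordered state.

A direct bound is also available at the simulated values $p=3$ and $\phi=0$. Put $\zeta=1-\langle f^2\rangle$. Equation (5) requires $\zeta>1-D/2u>0.0996$. Up to a constant, the potential is

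$$W=p\,[\,1-f_0^2+4a(1-f_0f)+4n(1-f^2)\,].$$

It satisfies $k_X(1-f^2)\le W\le k_XX^2+k_YY^2$, with $k_X=12n+6a$ and $k_Y=k_X+12+24a$. The harmonic bound shows that the ground energy of $-\nabla^2+W$ is at most

$$\tfrac12\sqrt{3k_X}+\tfrac12\sqrt{k_Y}\le9+k_X/28+k_Y/60. \tag{29}$$

For a lower bound, expanding $\|(\partial_X+t\sin2X)\psi\|^2\ge0$ with $z=4t(t+1)$ gives

$$-\partial_X^2+z\sin^2X\ge\sqrt{1+z}-1.$$

Apply this in $X$ with $z=48\cos^2Y$, using $\sqrt{1+48\cos^2Y}-1\ge6\cos^2Y$. Then apply it in $Y$ with $z=126$. The result is

$$-\nabla^2+36(1-f^2)\ge4.5+\tfrac14(\sqrt{127}-1)>7.$$

The ground energy is therefore at least $7+(k_X-36)\zeta$. If $k_X\le36$, then $n\le3$. Otherwise, comparison with Eq. (29) gives $0.566\,n<5.79+0.117\,a$, and $a\le\sqrt n$ forces $n<11$.

With $|U_j|=0.0174$, every ordered state thus has fewer than 1900 photons per cavity. The triangular state with about 2800 photons reported in Ref. [4] cannot be an ordered state of the untruncated equations. The likely cause is that the momentum cutoff limits the localization of the atoms and keeps $G$ below $D/u$.

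## VI. Conclusion

We have determined the strong-pump ordered states of a condensate in two crossed cavities, with loss, the full dispersive shift and no momentum cutoff. Triangular and honeycomb lattices require $D>2u$ or $\phi>\phi_c$, and they are then given by Eqs. (15) and (16). Below $\phi_c$ they are replaced by states locked to the shifted resonance, all of which are linearly unstable. Where the lattices exist, honeycombs of any imbalance and blinking honeycombs exist too. For $D>2u$ all of these are stable forever without loss, and for times of order $D^2/\kappa^3$ with weak loss.

The classification covers mirror-symmetric states with the atoms in their lowest level, and it gives no explicit value of the pump at which the limit is reached. With loss, Theorem 2 bounds weak resonant instabilities of the kind found in Ref. [10] but does not exclude them. The instabilities of regimes II and III may also be slow, and we have not determined the motion they lead to. That motion, and the widening of the honeycomb window by repulsive collisions, remain open.
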